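\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cbul}{C^{[\bullet]}}
\newcommand{\Jb}{\bar{J}}
\newcommand{\Kp}{\mathbb{K}}
\newcommand{\Mp}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{introthm}{Theorem}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exas}[subsection]{Examples}

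\begin{document}

\title[Pontryagin rings of a family of planar curves]{Pontryagin products on the Hilbert schemes and on the compactified Jacobian of a family of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth pointed family of curves over a non-singular base, Moonen and Polishchuk proved that the Pontryagin ring $\oplus_n \CH(C^{[n]})$ is isomorphic to $\CH(J)[t]\langle u\rangle$. We extend this ring isomorphism to all families of integral curves with planar singularities, over any quasi-projective base and in any characteristic. No section is needed: it suffices to invert the degree of one line bundle. On the Hilbert schemes and on the compactified Jacobian addition is only a rational map, but we show that the closure of its graph in a versal family defines an associative product with integer coefficients. We also obtain a Beauville decomposition for compactified Jacobians that is multiplicative for this product.

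None of the remaining hypotheses can be dropped. For reducible curves the isomorphism becomes a surjection, and the theorem fails for a curve with one complete intersection singularity in $3$-space.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C/S$ be a flat projective family of geometrically integral curves of arithmetic genus~$g$ with planar singularities, where $S$ is a quasi-projective scheme over a field~$k$. We write $C^{[n]}$ for the relative Hilbert scheme of $n$ points and $\Jb$ for the compactified Jacobian, and we put $\CH^*(\Cbul):=\oplus_{n\geq 0}\CH^*(C^{[n]})$. Here $\CH^*$ is Chow cohomology, which for a smooth variety is the usual Chow group.
\medskip

\noindent
{\bf The main result.} Suppose first that $S$ and $C/S$ are smooth and that there is a section. Addition of divisors and of line bundles then makes $\CH^*(\Cbul)$ and $\CH^*(\Jb)$ into rings. Moonen and Polishchuk \cite[Thm.~1]{MP} proved that the first ring is obtained from the second by adjoining a variable~$t$ and a divided power variable~$u$. Over singular fibres the addition maps are no longer morphisms. We prove that the products and the isomorphism nevertheless persist, and we determine what is needed in place of the section.

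\begin{introthm}\label{T1}
\textup{(i)} The groups $\CH^*(\Cbul)$ and $\CH^*(\Jb)$ carry commutative and associative Pontryagin products. These commute with base change, and they are the usual ones if $S$ and $C/S$ are smooth.

\textup{(ii)} Let $L$ be a line bundle on~$C$ of degree $d>0$ on the fibres, and let $\Lambda=\Z[1/d]$. There is an isomorphism of $\CH^*(S)$-algebras
$$
\CH^*(\Jb)_\Lambda[t]\langle u\rangle \xrightarrow{\ \sim\ } \CH^*(\Cbul)_\Lambda\, ,
\qquad t\mapsto c_1(L)/d\, ,\quad u^{[m]}\mapsto [C^{[m]}]\, .
$$
The image of $\CH^*(\Jb)_\Lambda$ is a graded subring contained in $\oplus_{m\leq 2g}\CH^*(C^{[m]})_\Lambda$.

\textup{(iii)} The isomorphism is induced by algebraic correspondences. These also give an isomorphism of $\Lambda[t]\langle u\rangle$-modules in Chow homology and, if $k=\CC$, an isomorphism of rings in singular cohomology with coefficients in~$\Lambda$.
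\end{introthm}

See Thm.~\ref{main} for the motivic statement. If there is a section through the smooth locus we can take $\Lambda=\Z$. If $g\geq 2$ we can always take $d=2g-2$. Even in the smooth case the last assertion of~(ii) sharpens \cite[Thm.~4]{MP}, where the range is $m\leq 2g+\dim S$ and the summands with $m>2g$ are shown to be torsion.

For singular curves the closest earlier result is due to Rennemo~\cite{Re}. He proved the isomorphism as one of $\Q$-vector spaces, for the homology and the Chow groups of a single complex curve. This refined the Macdonald formula of Maulik--Yun \cite{MY} and Migliorini--Shende~\cite{MS}. Over~$\CC$ and with rational coefficients, Maulik, Shen and Yin \cite{MSY} used Arinkin's Fourier transform \cite{Ar} to obtain a motivic decomposition and a convolution product for~$\Jb$. The leading term of that convolution is studied in~\cite{BMSY2}. Our product on~$\Jb$ may be regarded as an integral counterpart of this leading term, although we make no use of the Fourier transform. These works do not provide a product on the Hilbert schemes.

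The proof goes as follows. As in~\cite{Re}, we pass to a versal family, for which all $C^{[n]}$ and~$\Jb$ are non-singular. There we single out a class of \emph{tame} correspondences in several variables. It is closed under composition and contains the closures of the graphs of all natural operations on divisors and line bundles. A dimension estimate shows that a tame correspondence is determined by its generic value. Hence all identities between these operations, associativity among them, extend across the singular fibres. This allows us to use the differential operators of Polishchuk~\cite{Po} integrally. The comparison with~$\Jb$ can then be made over fields, where a transfer argument replaces the section.
\medskip

\noindent
{\bf Beauville's decomposition.} Thm.~\ref{T1} gives a grading of the ring $\CH^*(\Jb)_\Lambda$ by $m\in\{0,\ldots,2g\}$. Let $\Fil^\bullet$ be the associated descending filtration. The closure of the graph of multiplication by $N\geq 1$ defines a ring endomorphism $[N]_*$, and $[M]_*[N]_*=[MN]_*$.

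\begin{introthm}\label{T2}
The operator $[N]_*-N^m$ maps $\Fil^m$ into $\Fil^{m+1}$. Hence, for every family $C/S$ as above,
$$
\CH^*(\Jb)_\Q=\bigoplus_{m=0}^{2g}\,\bigl\{x \bigm| [N]_*x=N^m x\ \text{for all $N\geq 1$}\bigr\}\, ,
$$
and this is a grading of the Pontryagin ring.
\end{introthm}

See Thm.~\ref{filt} and Cor.~\ref{beauville}. For abelian schemes this decomposition is due to Beauville and to Deninger--Murre~\cite{DM}. The closure of the graph of~$[N]$ was used in \cite{BFIM} to decompose the universal family over the partial compactification $\mathcal{A}_g'$ of~$\mathcal{A}_g$. The intersection product behaves differently: for it, the perverse filtration of~$\Jb$ need not have a multiplicative splitting, even if all singularities are nodes~\cite{BMSY1}.
\medskip

\noindent
{\bf The hypotheses.} One would like to have Thm.~\ref{T1} for all reduced curves, and always with integer coefficients. We show that each of the three restrictions (irreducibility, the inversion of~$d$, and planarity) is needed. For reducible curves it is known that additional summands occur in cohomology \cite{MSV},~\cite{Ki}, but a part of the theorem survives. (Thm.~\ref{reducible} in the text.)

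\begin{introthm}\label{T3}
Let $C/B$ be a versal family of reduced connected planar curves with a section through the smooth locus, and let $\Jb$ be a fine compactified Jacobian. The Pontryagin products exist, and there is a surjective ring homomorphism $\CH^*(\Cbul)\to\CH^*(\Jb)[t]\langle u\rangle$ that is induced by a split surjection of integral motives. The latter is an isomorphism if and only if all geometric fibres are irreducible.
\end{introthm}

We do not determine the kernel, and we do not extend Thm.~\ref{T2} to reducible curves. The other two restrictions are treated in Props.~\ref{index} and~\ref{space}.

\begin{introthm}\label{T4}
\textup{(i)} Let $C$ be a smooth curve over a field, and let $\Lambda\subset\Q$ be a subring. The rings $\CH_*(\Cbul)_\Lambda$ and $\CH_*(J)_\Lambda[t]\langle u\rangle$, graded by dimension, are isomorphic if and only if $C$ has a line bundle whose degree is a unit in~$\Lambda$.

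\textup{(ii)} There is an integral complex curve, whose only singularity is a complete intersection in~$\A^3$, for which addition of a smooth point is not injective on $\CH_*(\Cbul)_\Q$.
\end{introthm}

\subsection{Notation}\label{not}
Base schemes are quasi-projective over~$k$. A \emph{family of curves} is a flat projective morphism $\pi\colon C\to S$ whose geometric fibres are reduced connected curves of arithmetic genus~$g$ with planar singularities. We call it \emph{integral} if these fibres are irreducible. We write $C^\circ$ for the smooth locus of~$\pi$, and by a section we always mean a section of~$C^\circ$. Addition of a section~$p_0$ defines an embedding $i\colon C^{[n-1]}\to C^{[n]}$, whose image is the Cartier divisor of subschemes containing~$p_0$.

For an integral family, $\Jb^n$ is the projective $S$-scheme of torsion-free sheaves of rank~$1$ and degree~$n$, see~\cite{AK}, and $\Jb:=\Jb^0$. If the family is not integral we assume given a section~$p_0$ and a fine compactified Jacobian~$\Jb$. By this we mean an open subspace of the moduli space of simple torsion-free sheaves of rank~$1$ and degree~$0$ that is projective and surjective over~$S$; see \cite{Es},~\cite{MRV}. In that case $\Jb^n$ is the translate of~$\Jb$ by $\OO(np_0)$. We put $\Jb^\bullet:=\amalg_{n\in\Z}\,\Jb^n$. When a section is given we often use it to identify $\Jb^n$ with~$\Jb$.

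We recall the description of the Abel maps (\cite{AK},~\cite{MRV}). Assume there is a section, as is always the case \'etale locally. Let $H$ be a line bundle on~$C$ of degree~$n$ such that $H^1(C_s,F\otimes H)=0$ for all points $F$ of~$\Jb$. The spaces $H^0(C_s,F\otimes H)$ form a vector bundle~$E$ of rank $n+1-g$ on~$\Jb$. In the bundle of lines $\P(E)$, the sections that do not vanish on any component of~$C_s$ form an open subset $\P(E)^\circ$. Dualizing the section identifies $\P(E)^\circ$ with an open subscheme of~$C^{[n]}$. For an integral family the condition on~$H$ holds whenever $n\geq 2g-1$, and then $\P(E)=C^{[n]}$.

By $\CH^*(X)$ we mean the ring of operational classes \cite[Ch.~17]{Fu} that commute with all bivariant classes. The commutation condition is automatic if $X$ is smooth (see~\ref{real}), and hence, by resolution of singularities, if $k$ has characteristic~$0$. We write $[X]$ for the unit class. Finally, $R\langle u\rangle:=\oplus_{m\geq 0}\,R\,u^{[m]}$, with $u^{[m]}u^{[n]}=\binom{m+n}{m}u^{[m+n]}$.

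\section{Tame correspondences}

In this section we set up the tool with which identities are carried from smooth curves to singular ones. The main result is Prop.~\ref{principle}. Dimension counts of a similar kind are used in~\cite{Re} for the Hilbert schemes and in~\cite{Ar} for the Jacobian. At the end of the section we explain how to pass from versal families to arbitrary ones.
\bigskip

\begin{defi}
A family of curves $C/B$ is \emph{versal} if $B$ is smooth over~$k$ and connected, and if for each $b\in B(\bar k)$ the completion of $B_{\bar k}$ at~$b$ is formally smooth over the product of the deformation functors of the singularities of~$C_b$.
\end{defi}

A smooth family over a smooth connected base is versal, and versality is preserved by smooth base change. From now on $C/B$ denotes a versal family. We call $C^{[n]}$ and~$\Jb^n$ the \emph{basic spaces}. A geometric point of a basic space is \emph{ordinary} if it is a subscheme of~$C_b^\circ$, respectively an invertible sheaf. Let $\Sigma_n\subset C^{[n]}$ be the closed set of subschemes that are supported on the singular points of a fibre.

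\begin{lem}\label{dims}
\textup{(i)} The basic spaces are irreducible and smooth over~$k$. Their fibres over~$B$ have dimension~$n$, respectively~$g$, and the non-ordinary points of a fibre form a subset of smaller dimension.

\textup{(ii)} We have $\dim\Sigma_n\leq\dim B$, with strict inequality for $n=1$. In particular, the open set $B^\circ\subset B$ of smooth curves is dense.
\end{lem}

\begin{proof}
(For the smoothness, cf.~\cite{Sh}.) We first show that $C^{[n]}$ is smooth of dimension $\dim B+n$, and we prove~(ii). For this we may take $k=\bar k$. Let $Z\subset C_b$ have connected components~$Z_j$. Let $H_j$ be the formal relative Hilbert scheme, at~$Z_j$, of the miniversal deformation of the germ of~$C_b$ at~$Z_j$. By versality the completion of $C^{[n]}$ at~$Z$ is formally smooth over $\prod H_j$, and $\Sigma_n$ is the preimage of the product of the corresponding loci. So it suffices to treat one germ, and we may use any versal deformation of it. We take the affine space~$V$ of polynomials $f\in k[x,y]$ of degree at most~$N$, with $N\gg 0$. The relative Hilbert scheme is then a vector bundle of rank $\dim V-n$ over $(\A^2)^{[n]}$, which is smooth of dimension~$2n$.

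The punctual Hilbert scheme of length~$m$ of the plane is irreducible of dimension $m-1$. (See \cite{Br}, and \cite{Pr} for arbitrary characteristic.) Let $I$ be an ideal of colength~$m$ supported at a point with maximal ideal~$\mathfrak m$. For $I$ to be a component of a point of~$\Sigma_n$ we need $f\in I\cap\mathfrak m^2$. If $m=1$ there are $2$ parameters for~$I$ and $3$ conditions on~$f$. If $m>1$ and $I\not\subset\mathfrak m^2$ there are $m+1$ parameters and $m+1$ conditions. If $I\subset\mathfrak m^2$ there are at most $m$ parameters, by irreducibility, and $m$ conditions. The conditions at different points are independent for $N\gg0$. This proves~(ii).

The same bound $m-1$ shows that the non-ordinary locus of $C_b^{[n]}$ has dimension $<n$. So every component of $C^{[n]}$ dominates~$B$, and the generic fibre is irreducible. For $\Jb^n$ we use, \'etale locally on~$B$, the smooth surjection $\P(E)^\circ\to\Jb$ of~\ref{not}, with $H$ sufficiently ample.
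\end{proof}

\subsection{Composition}
Let $X$ be a basic space and let $P$ and~$Q$ be $B$-schemes. For $\alpha\in\CH_*(P\times_BX)$ and $\beta\in\CH_*(X\times_BQ)$ we put, following~\cite{CH},
\begin{equation}\label{comp}
\beta\circ\alpha:=\pr_{PQ,*}\,\Delta_X^!(\alpha\times\beta)\in\CH_*(P\times_BQ)\, ,
\end{equation}
where $\Delta_X^!$ is the refined Gysin map of $X\to X\times_kX$. This class is defined on the set-theoretic composite of the supports. Iterated compositions can be computed in any order, by the standard properties of Gysin maps \cite[Ch.~6]{Fu}. A class on $P\times_BY$ is called a correspondence $P\vdash Y$.
\medskip

Fix an uncountable algebraically closed field $\Omega\supset k$. In the next two statements, points are $\Omega$-points. Let $P$ be a fibre product over~$B$ of basic spaces. A point of~$P$ is ordinary if all its coordinates are. Two points of~$P_b$ lie in the same \emph{packet} if their coordinates have the same restrictions to~$C_b^\circ$, as divisors or as isomorphism classes of line bundles.

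\begin{defi}
Let $Y$ be one of $C^{[n]}$, $C\times_BC^{[n]}$ or~$\Jb^n$. In the first two cases assume that all factors of~$P$ are Hilbert schemes. A closed subset $W\subset P\times_BY$, viewed as a multivalued map from $P$ to~$Y$, is \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] It carries each packet into a finite union of packets.
\item[(T2)] It carries each ordinary point of~$P_b$ to finitely many points, all of them ordinary. If $Y=\Jb^n$ this is required only when $C_b$ is irreducible.
\end{itemize}
A \emph{tame correspondence} $P\vdash Y$ is a cycle of dimension $\dim P$ that is supported on a tame subset.
\end{defi}

Over $B^\circ$ the scheme~$P$ is smooth and irreducible, and a tame subset is finite over it. So there a tame correspondence has a \emph{value} at every geometric point, which is a $0$-cycle on a fibre of~$Y$. As always for finite correspondences, the values of a composite are obtained by composing values.

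\begin{prop}\label{principle}
A composite of tame correspondences is tame. A tame correspondence is determined, as a cycle, by its values over~$B^\circ$.
\end{prop}

\begin{proof}
Conditions (T1) and~(T2) pass to the set-theoretic composite. (If the intermediate space is a Jacobian then so is the target.) Formula~\eqref{comp} gives a class of the right dimension on this composite. It remains to show that a tame subset has dimension $<\dim P$ over $B\setminus B^\circ$.

We work over~$\Omega$. Let $W$ be an irreducible tame subset whose image $B'\subset B\setminus B^\circ$ has codimension $c\geq1$ in~$B$. Let $b\in B'$ be very general, and put $e:=\dim P_b$. We have to prove that $\dim W_b\leq e+c-1$. By Lemma~\ref{dims}(ii) we have $\dim\Sigma_{r,b}\leq c$ for all~$r$. We claim:

\emph{Every packet in~$Y_b$ is covered by countably many constructible sets of dimension $\leq c$. If $Y=\Jb^n$ and $C_b$ is reducible, the bound can be lowered to $c-1$.}

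For $Y=C^{[n]}$ a packet is a copy of some $\Sigma_{r,b}$, and packets in $C_b$ are finite. Let $Y=\Jb^n$. Extend the line bundle on~$C_b^\circ$ that defines the packet to a line bundle~$G$ on~$C_b$. Let $D$ be an effective Cartier divisor whose support is the singular locus. For $F$ in the packet, an isomorphism $F\cong G$ over $C_b^\circ$ extends to an injection $F\to G(mD)$ for $m\gg0$. So $F\cong I_Z\otimes G(mD)$ with $Z\in\Sigma_{r,b}$, where $r$ depends only on~$m$. The rule $Z\mapsto I_Z\otimes G(mD)$ is a morphism $f_m$ from an open subset of $\Sigma_{r,b}$ to~$Y_b$, and the first assertion follows. Increasing~$m$, we may assume that $I_Z$ is contained in the conductor. For every global unit~$\lambda$ on the normalization of~$C_b$, the sheaf $\lambda I_Z$ is then again the ideal of a point of $\Sigma_{r,b}$. As $F$ is simple, $\lambda I_Z=I_Z$ only if $\lambda$ is a scalar. So if $C_b$ is reducible, $f_m^{-1}(F)$ is infinite. The points over which $f_m$ has an infinite fibre form a constructible set of dimension $\leq c-1$. This proves the claim.

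Since $\Omega$ is uncountable, (T1) shows that the fibres of $W_b\to P_b$ satisfy the bounds of the claim. Over the non-ordinary points of~$P_b$, the dimension of $W_b$ is therefore at most $(e-1)+c$. Over the ordinary points it is at most~$e$ when (T2) applies, and at most $e+(c-1)$ when it does not.
\end{proof}

\begin{exas}\label{exas}
Each of the following rules describes the values of a finite correspondence over~$B^\circ$. We claim that its closure is tame.

(a) The addition $C^{[m]}\times_BC^{[n]}\vdash C^{[m+n]}$, and any section $B\to C^\circ\subset C^{[1]}$.

(b) For $\lambda\in\Z_{\geq0}^n$, the correspondence $\gamma_\lambda\colon C^{[n]}\vdash C^{[|\lambda|]}$ given by
$$
p_1+\cdots+p_n\mapsto\textstyle\sum_{\lambda'}\,[\lambda_1'p_1+\cdots+\lambda_n'p_n]\, ,
$$
where $\lambda'$ runs over the distinct permutations of~$\lambda$. (Over $B^\circ$, its pull-back to~$C^n$ is a sum of graphs.)

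(c) The correspondence $\nu\colon C^{[n]}\vdash C\times_BC^{[n-1]}$ given by $D=\sum p_j\mapsto\sum_j\,[(p_j,D-p_j)]$.

(d) The correspondence $P\vdash\Jb^n$ given by $(x_j)\mapsto H\otimes\bigotimes_jx_j^{\otimes N_j}$, where $H$ is a line bundle on~$C$, the $N_j$ are integers, and a divisor~$D$ stands for~$\OO(D)$. Special cases are the addition and the zero section of~$\Jb^\bullet$, the map $[N]\colon\Jb^n\vdash\Jb^{Nn}$, and the Abel map $\sigma\colon C^{[n]}\vdash\Jb^n$.

In (a)--(c) the support of the output is contained in the union of the supports of the inputs and of the section. This is a closed condition, and it implies (T1) and~(T2). In~(d), the rule defines a morphism on the open set of ordinary points over irreducible fibres, which gives~(T2). For (T1), realize a point of the closure as a specialization, over $R=\Omega[[s]]$, of a point of the graph. On the regular scheme $C_R^\circ$ the output and $H\otimes\bigotimes x_j^{\otimes N_j}$ are line bundles that agree on the generic fibre. So they differ by a combination of the components of~$C_b^\circ$. These components are disjoint and their sum is principal, so each of them has trivial restriction to~$C_b^\circ$. Hence the rule remains valid on~$C_b^\circ$, and the packet of the input determines that of the output.
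\end{exas}

\subsection{Realizations}\label{real}
We write $h(X)$ for the Chow motive over~$B$ of a basic space~$X$, in the sense of~\cite{CH}, with coefficients in a subring of~$\Q$. All our correspondences are homogeneous, and we suppress Tate twists. Let $T\to B$ be a morphism. By~\eqref{comp}, a correspondence $X\vdash Y$ induces a map $\CH_*(X_T)\to\CH_*(Y_T)$ that is compatible with proper push-forward and flat pull-back in~$T$. These maps determine the correspondence, as we see by taking $T=X$ and applying them to the diagonal.

Correspondences in several variables act on cohomology. Since $Y$ is smooth, a class $\gamma$ on $X_1\times_B\cdots\times_BX_r\times_BY$ is the same as a bivariant class for the projection to~$Y$, acting by $\alpha\mapsto\Delta_Y^!(\gamma\times\alpha)$; see \cite[17.3.1, 17.4.2]{Fu}. This formula shows that $\gamma$ commutes with all bivariant classes. Let $\gamma_T$ be its bivariant pull-back to~$Y_T$. For $x_j\in\CH^*(X_{j,T})$ we put
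$$
\gamma(x_1,\ldots,x_r):=\pr_{Y,*}\bigl(\pr_1^*x_1\cdots\pr_r^*x_r\cdot\gamma_T\bigr)\in\CH^*(Y_T)\, .
$$
In bivariant terms \eqref{comp} is a product followed by a push-forward. So by the projection formula, composition of correspondences goes over into composition of these $\CH^*(T)$-multilinear operations. If $k=\CC$, the same construction with bivariant Borel--Moore homology gives operations on singular cohomology.

\begin{lem}\label{models}
Every integral family $C/S$ with $S$ connected is the pull-back of an integral versal family. A given line bundle or section may be assumed to be pulled back as well. The operations over~$S$ that are defined by Examples~\ref{exas} do not depend on the versal family.
\end{lem}

\begin{proof}
Write the line bundle as $L_1\otimes L_2^{-1}$, where the $L_j$ are very ample on~$C$ and have no $H^1$ on the fibres. They embed $C$ into $S\times\P$, with $\P$ a product of two projective spaces. In the Hilbert scheme of~$\P$, consider the open set of geometrically integral planar curves on which $T_\P$ has no~$H^1$, and let $B$ be the connected component that receives~$S$. By this vanishing, $B$ is smooth over the stack of curves. The deformations of a reduced planar curve are unobstructed and are smooth over those of its singularities. So the family over~$B$ is versal. To include a section, replace $B$ by the smooth locus of this family.

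Let $B'$ be the base of another versal family that induces $C/S$. The scheme of isomorphisms between the two families, over $B\times B'$, is smooth over~$B'$. Its component that receives~$S$ is the base of a versal family that maps to both $B$ and~$B'$. It therefore suffices to consider a morphism $f\colon B''\to B$ of versal families. A basic space~$Y$ is flat over~$B$ by Lemma~\ref{dims}, so $f^![Y]=[Y_{B''}]$, and the bivariant pull-back of~$\gamma$ corresponds to the class $f^!\gamma$. If $\gamma$ is tame then so is $f^!\gamma$, as (T1) and~(T2) are conditions on fibres. It has the same values as~$\gamma$ on smooth curves. Now apply Prop.~\ref{principle}.
\end{proof}

\section{Products and operators on the Chow (co)homology}

In this section we define the Pontryagin products, and we extend to versal families the operators $P_{0,1}(C)^{[j]}$ and $P_{0,1}(a)$ of~\cite{Po}. Reducible fibres are allowed. The outcome is Prop.~\ref{taylor}, which describes the Hilbert schemes in terms of a subring~$\Kp$.
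\bigskip

We write $x*y$, or simply $xy$, for the operations given by the closures of the graphs of addition on $\Cbul$ and on~$\Jb^\bullet$. We write $\sigma_*$ and $[N]_*$ for the operations given by $\sigma$ and~$[N]$. Let $\partial_t^{[j]}\colon C^{[n]}\vdash C^{[n-j]}$ be $\gamma_\lambda$ for $\lambda=(1^{n-j},0^j)$, and let it be zero for $j>n$. Its value at a divisor is the sum of all subdivisors of degree $n-j$, counted with multiplicities. We put $\partial_t:=\partial_t^{[1]}$. Although we write identities with variables $x$ and~$y$, they are identities of correspondences, and so they hold in all realizations.

\begin{prop}\label{ring}
\textup{(i)} The two products are commutative and associative. Their units are $[C^{[0]}]$ and the closure of the zero section. The maps $\sigma_*$ and $[N]_*$ are ring homomorphisms, and $[M]_*[N]_*=[MN]_*$. For a section $p_0$ we have $[p_0]*x=i_*x$, and multiplication by $\sigma_*[p_0]$ is the identification $\Jb^n\cong\Jb^{n+1}$.

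\textup{(ii)} We have $\partial_t^{[j]}\partial_t^{[l]}=\binom{j+l}{j}\partial_t^{[j+l]}$, and
$$
\partial_t^{[j]}(x*y)=\textstyle\sum_l\,\partial_t^{[l]}x*\partial_t^{[j-l]}y\, ,\qquad \nu(x*y)=\nu(x)*y+x*\nu(y)\, ,
$$
where in the last identity the factor~$C$ is carried along.
\end{prop}

\begin{proof}
In each identity both sides are sums of composites of Examples~\ref{exas}, and they have the same values on smooth curves. For instance, to remove $j$ points from $D+D'$ is to remove $l$ points from~$D$ and $j-l$ points from~$D'$, for some~$l$. Now apply Prop.~\ref{principle}.
\end{proof}

We refer to Chow classes on the total spaces $C^{[n]}$ and~$\Jb^n$ as \emph{constants}. Multiplication by a constant is a correspondence in one variable, so it also acts on Chow homology after any base change.

Fix a line bundle~$L$ on~$C$ of degree $d>0$, and take coefficients in $\Lambda=\Z[1/d]$. Put $a:=c_1(L)/d$ and $\psi:=-\pi_*(a\cdot a)\in\CH^1(B)_\Lambda$, where the dot is the intersection product on~$C$. We consider the constants $t:=a$ and $u^{[m]}:=[C^{[m]}]$. Counting degrees gives $u^{[m]}*u^{[n]}=\binom{m+n}{m}u^{[m+n]}$. Define correspondences $C^{[n]}\vdash C^{[n-1]}$ by
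$$
\delta(x):=\pr_{2,*}\bigl(\pr_1^*a\cap\nu(x)\bigr)\, ,\qquad\partial_u:=\delta+\psi\,\partial_t\, .
$$

\begin{lem}\label{weyl}
The operator $\partial_u$ is a derivation that commutes with all $\partial_t^{[j]}$. For $j,m>0$ we have
$$
\partial_t(t)=1\, ,\quad\partial_t^{[j]}(u^{[m]})=0\, ,\quad\partial_u(t)=0\, ,\quad\partial_u(u^{[m]})=u^{[m-1]}\, .
$$
If $L=\OO(p_0)$ then $\delta$ is the Gysin map~$i^*$.
\end{lem}

\begin{proof}
By Prop.~\ref{ring}(ii), $\delta$ and~$\partial_t$ are derivations. Up to the order of the factors, $\nu$ is the same cycle as the addition $C\times_BC^{[n-1]}\vdash C^{[n]}$. Hence $\delta$ is the transpose of multiplication by~$t$, which gives the last assertion. Likewise $\partial_t^{[j]}$ is the transpose of multiplication by~$u^{[j]}$, as both are given by the closure of the locus $\{D'\leq D\}$. The multiplications commute, and hence so do their transposes.

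We have $\partial_t(t)=\pi_*(a)=1$ and $\delta(t)=-\psi$. The class $\partial_t^{[j]}(u^{[m]})$ vanishes for dimension reasons. Finally, $\delta(u^{[m]})$ is a multiple of the fundamental class of $C^{[m-1]}$, and over~$B^\circ$ we see that the multiple is $\pi_*(a)=1$.
\end{proof}

In any realization of~$\Cbul$, let
$$
\Mp:=\cap_{j>0}\Ker(\partial_t^{[j]})\, ,\qquad\Kp:=\Mp\cap\Ker(\partial_u)\, ,
$$
and let $\Mp^{[m]}$ and~$\Kp^{[m]}$ be their components on~$C^{[m]}$. By the Leibniz rules, both are closed under products. Note that $\Mp$ does not depend on~$L$. As in~\cite{MP} we put
$$
\Pi_t:=\textstyle\sum_j\,(-t)^j\,\partial_t^{[j]}\, ,\qquad\Pi_u:=\sum_j\,(-1)^ju^{[j]}\,\partial_u^j\, ,\qquad\Pi:=\Pi_u\Pi_t\, .
$$
On each $C^{[n]}$ these sums are finite. The next statement is a formal consequence of the relations, as in \cite[Section~3]{Po}.

\begin{prop}\label{taylor}
The correspondences $\Pi_t$ and~$\Pi$ are projectors onto $\Mp$ and~$\Kp$. Every class on~$\Cbul$ is uniquely of the form $\sum t^lu^{[j]}x_{lj}$ with $x_{lj}\in\Kp$. In these terms, $\Mp=\Kp\langle u\rangle$ and $\Ker(\partial_u)=\Kp[t]$. Thus, if $K_m$ denotes the motive $(C^{[m]},\Pi)$, then
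$$
h(C^{[n]})=\bigoplus_{l+j+m=n}t^lu^{[j]}\,K_m\, .
$$
\end{prop}

\begin{proof}
By the Leibniz rules and Lemma~\ref{weyl}, the operators $t$ and~$\partial_t^{[j]}$ commute with $u^{[m]}$ and~$\partial_u$, and
$$
\partial_t^{[j]}\,t^m=\textstyle\sum_l\binom ml\,t^{m-l}\,\partial_t^{[j-l]}\, ,\qquad\partial_u\,u^{[m]}=u^{[m]}\,\partial_u+u^{[m-1]}\, .
$$
Using that $\sum_l(-1)^l\binom jl=0$ for $j>0$, we find $\partial_t^{[j]}\Pi_t=0$ for $j>0$, $\partial_u\Pi_u=0$, and
$$
\textstyle\sum_l\,t^l\,\Pi_t\,\partial_t^{[l]}=\id=\sum_j\,u^{[j]}\,\Pi_u\,\partial_u^j\, .
$$
This gives the first assertion, and it gives the expansion of a class~$x$, with $x_{lj}=\Pi\,\partial_t^{[l]}\partial_u^j(x)$. For uniqueness, suppose $\sum t^lu^{[j]}x_{lj}=0$, take a nonzero $x_{lj}$ with $l+j$ maximal, and apply $\partial_t^{[l]}\partial_u^j$ to get a contradiction. The descriptions of $\Mp$ and $\Ker(\partial_u)$ follow by differentiating the expansion.
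\end{proof}

\section{The Pontryagin ring of $\Cbul$}

In this section we identify $\Kp$ with the Pontryagin ring of~$\Jb$, which proves Thm.~\ref{T1}. We begin with a pointwise form of the Manin principle. By a \emph{field point} of~$B$ we mean a morphism $\Spec(\kappa)\to B$ with $\kappa$ finitely generated over~$k$. Correspondences act on $\CH_*(X_\kappa)$ by passage to the limit.
\bigskip

\begin{lem}\label{manin}
Let $f\colon M\to M'$ be a morphism of motives over~$B$. If $\CH_*(M_\kappa)\to\CH_*(M'_\kappa)$ is surjective for all field points then $f$ has a right inverse. If it is always bijective then $f$ is an isomorphism.
\end{lem}

\begin{proof}
For an integral $B$-scheme~$T$, the group $\CH_*(M_{k(T)})$ is the quotient of $\CH_*(M_T)$ by the classes that come from proper closed subsets of~$T$. By noetherian induction, $\CH_*(M_T)\to\CH_*(M'_T)$ is therefore surjective for all~$T$. If $M'=(X,p)$, take $T=X$ and lift the class~$p$. This gives a right inverse. Hence $M\cong M'\oplus M''$, and in the second case the first assertion, applied to $0\to M''$, shows that $M''=0$.
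\end{proof}

\begin{thm}\label{main}
Let $C/B$ be an integral versal family, with $L$ and~$\Lambda$ as above. Then the constant $\tau:=\sigma_*(t)$ is invertible in $\CH^*(\Jb^\bullet)_\Lambda$, we have $K_m=0$ for $m>2g$, and the morphism
$$
\Phi\colon\bigoplus_{m=0}^{2g}K_m\to h(\Jb)\, ,\qquad\text{given by $\tau^{-m}\sigma_*$ on~$K_m$,}
$$
is an isomorphism that is compatible with the products.
\end{thm}

\begin{proof}
The compatibility with products holds because $\sigma_*$ is a ring homomorphism. We prove the rest in three steps.
\medskip

\noindent
\emph{Step 1.} Assume that $L=\OO(p_0)$ for a section~$p_0$. We identify all $\Jb^n$ with~$\Jb$, so that $\tau=1$ and $\Phi=\sigma_*$. Consider a field point. Over it $\psi$ acts as zero, so $\partial_u=i^*$. Let $n\geq2g$. By~\ref{not}, with $H=\OO(np_0)$, the scheme $C_\kappa^{[n]}$ is a projective bundle of relative dimension $r=n-g$ over~$\Jb_\kappa$, and $C_\kappa^{[n-1]}$ is a hyperplane subbundle. With $\xi=c_1(\OO(1))$, the projective bundle formula gives
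$$
\Ker(\sigma_*)=\oplus_{j<r}\;\xi^j\cap\sigma^*\CH_*(\Jb_\kappa)\subset\CH_*(C_\kappa^{[n]})\, ,
$$
and it shows that $i^*$ maps this group isomorphically onto $\CH_*(C_\kappa^{[n-1]})$. So $\Ker(i^*)$ is a complement of $\Ker(\sigma_*)$, and $\sigma_*$ maps it isomorphically onto $\CH_*(\Jb_\kappa)$. By Prop.~\ref{taylor} we have $\Ker(i^*)=\oplus_{m\leq n}\,t^{n-m}\Kp^{[m]}$. Hence
$$
\sigma_*\colon\oplus_{m\leq n}\,\Kp^{[m]}\to\CH_*(\Jb_\kappa)
$$
is bijective for every $n\geq2g$. In particular $\Kp^{[m]}=0$ for $m>2g$. Now apply Lemma~\ref{manin}.
\medskip

\noindent
\emph{Step 2.} Assume that there is a section~$p_0$, but let $L$ be arbitrary. We work in Chow homology after an arbitrary base change $T\to B$. Write $\Kp_0$ for the group that is defined using $\OO(p_0)$, and put $F^m:=\sigma_*\bigl(\oplus_{n\geq m}\Kp_0^{[n]}\bigr)$. By Step~1 this is a finite filtration of $\CH_*(\Jb_T)_\Lambda$ with graded pieces~$\Kp_0^{[m]}$. Multiplication by a constant in~$F^j$ maps $F^m$ into~$F^{m+j}$.

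Let $j>0$. A constant of dimension $\dim B+j$ in $\Kp_0^{[n]}$ is zero if $n<j$. It is also zero if $n=j$, since it is then a multiple of~$u^{[j]}$ that is killed by~$\partial_u$. Hence $\sigma_*(u^{[j]})\in F^{j+1}$. It follows that $\sigma_*$ maps
$$
U^{[m]}:=\textstyle\sum_{j>0}\,u^{[j]}\,\Mp^{[m-j]}
$$
into~$F^{m+1}$, and that it induces an isomorphism $\Mp^{[m]}/U^{[m]}\to F^m/F^{m+1}$. As $t-[p_0]\in\Mp^{[1]}$, we have $\tau\in1+F^1$. So $\tau$ is invertible and acts trivially on $F^m/F^{m+1}$. By Prop.~\ref{taylor}, $\Kp^{[m]}$ is a complement of $U^{[m]}$ in~$\Mp^{[m]}$. Therefore $\Phi$ induces isomorphisms $\Kp^{[m]}\to F^m/F^{m+1}$, and the theorem follows.
\medskip

\noindent
\emph{Step 3.} In the general case, consider a field point. Represent $L$ on~$C_\kappa$ by a divisor $\sum n_jP_j$ with support in~$C_\kappa^\circ$, and let $\kappa_j$ be the residue field of~$P_j$. As $\sum n_j[\kappa_j:\kappa]=d$ is a unit in~$\Lambda$, pull-back and push-forward make $\CH_*(M_\kappa)$ a direct summand of $\oplus_j\CH_*(M_{\kappa_j})$, functorially in the motive~$M$. Each $\Spec(\kappa_j)\to B$ factors through $B':=C^\circ$. By Lemma~\ref{manin}, a morphism of motives is therefore an isomorphism as soon as its pull-back to~$B'$ is one.

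Over $B'$ the family is versal and has a section, so Step~2 applies to it. We conclude first that $K_m=0$ for $m>2g$, and that multiplication by~$\tau$ is an isomorphism $h(\Jb^{-1})\to h(\Jb)$. So $\tau$ is invertible and $\Phi$ is defined over~$B$. By the same argument, $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that $S$ is connected. By Lemma~\ref{models}, the pair $(C,L)$ comes from a versal family. Part~(i) follows from that lemma and Prop.~\ref{ring}; if $S$ and $C/S$ are smooth, we can use $C/S$ itself as the versal family. For (ii) and~(iii), apply the realizations of~\ref{real} to Prop.~\ref{taylor} and Thm.~\ref{main}. The first gives $\CH^*(\Cbul)_\Lambda=\Kp[t]\langle u\rangle$, and the second gives a ring isomorphism $\Kp\cong\CH^*(\Jb)_\Lambda$.
\end{proof}

\section{The grading on $\CH^*(\Jb)$ and Beauville's decomposition}

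In this section we compare the grading obtained in Thm.~\ref{main} with the operators~$[N]_*$. For smooth pointed families this is done in~\cite{MP} by an analysis of the components of certain fibre products. We use a calculation with symmetric polynomials instead.
\bigskip

We keep the assumptions of Thm.~\ref{main}, and we put $\Fil^m:=\Phi(\oplus_{n\geq m}K_n)\subset h(\Jb)$. We use the same notation in all realizations. Clearly $\Fil^l*\Fil^m\subset\Fil^{l+m}$.

\begin{thm}\label{filt}
For all $N\geq1$ and $m\geq0$, the correspondence $[N]_*-N^m$ maps $\Fil^m$ into $\Fil^{m+1}$.
\end{thm}

\begin{proof}
Let $R=\CH^*(\Jb^\bullet)_\Lambda$ be the ring of constants. Write a symmetric polynomial $f\in R[z_1,\ldots,z_n]$ as $\sum c_\lambda m_\lambda(z)$, where the $m_\lambda$ are the monomial symmetric functions, and define a correspondence $C^{[n]}\vdash\Jb^\bullet$ by
$$
\langle f\rangle:=\textstyle\sum_\lambda\,c_\lambda*\sigma_*\gamma_\lambda\, .
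$$
The value of $\langle m_\lambda\rangle$ at $p_1+\cdots+p_n$ is obtained by substituting $z_j=[\OO(p_j)]$ in the group ring of the Picard group. This gives two rules.
\begin{itemize}
\item[(R1)] We have $[N]_*\circ\langle f\rangle=\langle f'\rangle$, where $f'$ is obtained from~$f$ by applying $[N]_*$ to the coefficients and replacing $z_j$ by~$z_j^N$.
\item[(R2)] If $f$ has $|\lambda|$ variables then $\langle f\rangle\circ\gamma_\lambda=\bigl\langle\sum_{\lambda'}f(z_1,\ldots,z_1,\ldots,z_n,\ldots,z_n)\bigr\rangle$, where $z_j$ is repeated $\lambda'_j$ times.
\end{itemize}
Indeed, it suffices to check these for monomial symmetric functions, and for those they follow from Prop.~\ref{principle}.

Put $y_j:=\tau^{-1}z_j-1$ and $\theta_n:=\langle y_1\cdots y_n\rangle$. Expanding the product we find $\theta_n=\tau^{-n}\sigma_*\Pi_t$. So $\theta_n$ restricts to $\Phi$ on~$K_n$. The constant $\tau^{-j}\sigma_*(u^{[j]})$ has dimension $\dim B+j$, and therefore lies in~$\Fil^j$. As the image of $\Pi_t$ is $\oplus_j\,u^{[j]}K_{n-j}$, it follows that $\theta_n$ takes values in~$\Fil^n$. By~(R2) we have $\langle m_\lambda(y)\rangle=\theta_{|\lambda|}\circ\gamma_\lambda$. Give each $y_j$ weight~$1$, and give the constants in $\Fil^j$ weight $\geq j$. We conclude that $\langle f\rangle$ takes values in $\Fil^w$ whenever all terms of~$f$, as a polynomial in the~$y_j$, have weight $\geq w$.

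Now take $n=1$. We have $\langle1\rangle(t)=1$, and $\theta_1(t)=0$ because $\Pi_t(t)=0$. Hence
$$
\tau^{-N}*[N]_*\tau=\bigl\langle(1+y_1)^N\bigr\rangle(t)\in1+\Fil^2\, .
$$
Let $\epsilon\in1+\Fil^2$ be the inverse of this constant. For any~$n$, rule~(R1) gives
$$
[N]_*\circ\theta_n=\Bigl\langle\,\prod_{j=1}^n\bigl(\epsilon(1+y_j)^N-1\bigr)\Bigr\rangle\, .
$$
The $j$th factor is $Ny_j$ plus terms of weight $\geq2$. So $([N]_*-N^n)\circ\theta_n$ takes values in $\Fil^{n+1}$. Restricting to $K_n$ for $n\geq m$ we obtain the theorem.
\end{proof}

\begin{cor}\label{beauville}
For every integral versal family there is a unique decomposition $h(\Jb)_\Q=\oplus_{m=0}^{2g}\,h_m$ such that $[N]_*=N^m$ on~$h_m$ for all $N\geq1$. We have $h_m\cong K_{m,\Q}$ and $h_l*h_m\subset h_{l+m}$.
\end{cor}

\begin{proof}
Choose any relatively ample~$L$. By the theorem, $\prod_{m=0}^{2g}([2]_*-2^m)=0$. So $h(\Jb)_\Q$ is the direct sum of the eigenmotives~$h_m$ of~$[2]_*$, and $h_m$ maps isomorphically to $\Fil^m/\Fil^{m+1}$. As $[N]_*$ commutes with $[2]_*$, it preserves~$h_m$, and it acts there by~$N^m$. The last assertion holds because $[2]_*$ is a ring homomorphism.
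\end{proof}

By Lemma~\ref{models}, Thm.~\ref{T2} follows from these two results.

\section{Reducible curves}

In this section $C/B$ is a versal family with a section~$p_0$ and a fine compactified Jacobian~$\Jb$, and the fibres may be reducible. We take $L=\OO(p_0)$ and integer coefficients, and we identify all $\Jb^n$ with~$\Jb$. The Hilbert schemes are no longer projective bundles over~$\Jb$, but they contain bundles that are large enough to carry the class of Kimura and Vistoli~\cite{KV}. In view of Props.~\ref{ring} and~\ref{taylor}, the following result proves Thm.~\ref{T3}.
\bigskip

\begin{thm}\label{reducible}
The morphism $\sigma_*\colon\oplus_{m\geq0}K_m\to h(\Jb)$ has a right inverse. It is an isomorphism if and only if the family is integral.
\end{thm}

\begin{proof}
Choose a line bundle~$H$ on~$C$, of degree~$n$ say, such that $H^1\bigl(C_b,F\otimes H(-D)\bigr)=0$ for all geometric points $F$ of~$\Jb$ and all effective divisors $D\subset C_b^\circ$ of degree $\leq2g+1$. Let $E$ be as in~\ref{not}, with the universal sheaf normalized so that its tensor product with~$H$ is trivial along~$p_0$. On $\P(E)^\circ\subset C^{[n]}$, the divisor $i(C^{[n-1]})$ is then cut out by a section of~$\OO(1)$, namely evaluation at~$p_0$. In each fibre of~$E$, the sections that vanish on some component of the curve form a subset of codimension $>2g$.

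Consider a field point and a class $y\in\CH_*(\Jb_\kappa)$. Choose a line bundle~$A$ on~$\Jb_\kappa$ such that $E\otimes A$ is globally generated, and take a general homomorphism $E':=(A^{-1})^{\oplus(g+1)}\to E$. As $\P(E')$ has dimension~$2g$, this induces a morphism $f\colon\P(E')\to\P(E)^\circ_\kappa\subset C^{[n]}_\kappa$. (If $\kappa$ is finite, carry out the argument over two large extensions of coprime degrees, and push forward.) Let $p\colon\P(E')\to\Jb_\kappa$ be the projection, let $Q$ be the universal quotient bundle, and put
$$
x':=c_g(Q)\cap p^*y\, ,\qquad x:=f_*x'\in\CH_*(C_\kappa^{[n]})\, .
$$
Then $p_*x'=y$, and $c_1(\OO(1))\cap x'=-p^*\bigl(c_{g+1}(E')\cap y\bigr)=0$ because $\dim\Jb_\kappa=g$. Hence $t\,\partial_u(x)=i_*i^*x=0$. By Prop.~\ref{taylor}, $x$ lies in $\oplus_{m\leq n}\,t^{n-m}\Kp^{[m]}$.

Let $\sigma'\colon C^{[n]}\vdash\Jb$ be the tame correspondence $D\mapsto\OO(D)\otimes H^{-1}$. Over the open set $\P(E)^\circ$, which contains the support of~$x$, it is the graph of the projection to~$\Jb$. So $\sigma'_*x=y$. Let $c$ be the constant given by the closure of the section $H^{-1}(np_0)$ over~$B^\circ$. By Prop.~\ref{principle} we have $\sigma'_*=c*\sigma_*$, and $c$ is invertible, its inverse being given by $H(-np_0)$. It follows that $\sigma_*$ maps $\oplus_{m\leq n}\Kp^{[m]}$ onto $\CH_*(\Jb_\kappa)$. Lemma~\ref{manin} gives the right inverse.

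If the family is integral, $\sigma_*$ is an isomorphism by Thm.~\ref{main}. Otherwise, choose a field point such that $C_\kappa$ has $r\geq2$ components, all geometrically irreducible. The rank of $\CH_m(C_\kappa^{[m]})$ is $\binom{m+r-1}{m}$, which increases strictly with~$m$. By Prop.~\ref{taylor} this group is $\oplus_{l\leq m}\,u^{[m-l]}(\Kp^{[l]}\cap\CH_l)$. So $\Kp^{[m]}$ contains nonzero classes of dimension~$m$ for every~$m$, and for $m>g$ these are killed by~$\sigma_*$.
\end{proof}

\section{Necessity of the other hypotheses}

In this section we prove Thm.~\ref{T4}. We first show that the coefficients in Thm.~\ref{T1} are optimal, already for smooth curves over a field. Then we give a space curve for which even the additive part of the theorem fails.
\bigskip

\begin{prop}\label{index}
Let $C$ be a smooth, projective and geometrically connected curve over~$k$, with Jacobian~$J$, and let $\Lambda\subset\Q$ be a subring. Give $t$ dimension~$0$ and $u^{[m]}$ dimension~$m$. There is a ring isomorphism $\CH_*(J)_\Lambda[t]\langle u\rangle\cong\CH_*(\Cbul)_\Lambda$ that preserves dimensions if and only if $C$ has a line bundle whose degree is a unit in~$\Lambda$.
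\end{prop}

\begin{proof}
The condition is sufficient by Thm.~\ref{T1}. Conversely, an isomorphism restricts to an isomorphism $\CH_0(J)_\Lambda[t]\cong\CH_0(\Cbul)_\Lambda$. Divide both rings by the ideal of elements that become nilpotent after tensoring with~$\Q$. Thm.~\ref{T1}, with rational coefficients, shows that these ideals are the kernels of the degree maps. On the left we obtain $\Lambda[t]$. On the right we obtain the image $R$ of the map $\CH_0(\Cbul)_\Lambda\to\Lambda[T]$ that sends $x\in\CH_0(C^{[n]})$ to $\deg(x)\,T^n$. So $R$ is integrally closed. A closed point of~$C$ of degree~$e$ gives the element $eT$ of~$R$. It also gives a rational point of~$C^{[e]}$, so $T^e\in R$. Hence $T$ lies in the fraction field of~$R$ and is integral over~$R$. Therefore $T\in R$, which is the assertion.
\end{proof}

For a smooth curve the maps $i_*$ are injective, by a theorem of Collino~\cite{Co}, and Thm.~\ref{T1}(iii) extends this to integral planar curves. We now take $k=\CC$. Let $f$ and~$q$ be forms of degrees $3$ and~$4$ in $x$, $y$,~$z$, such that $X=\{f=0\}\subset\P^2$ is smooth and meets $\{q=0\}$ in $12$ distinct points~$v_j$. Put $R:=\CC[x,y,z]/(f,q)$ and $\mathfrak m:=(x,y,z)\subset R$. Then $\Spec(R)$ is a reduced union of $12$ lines, with normalization given by $\tilde R=\oplus_{j=1}^{12}\CC[s_j]$. The Hilbert function of~$R$ is $1,3,6,9,11,12,12,\ldots$. So $\mathfrak m^5=\oplus_j\,s_j^5\,\CC[s_j]$ has colength~$30$ in~$R$, and it is isomorphic to~$\tilde R$ as an $R$-module.

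Choose $12$ points $o_j\in\A^1\subset\P^1$, with local coordinates $s_j=w-o_j$. Let $C$ be the curve that is obtained by gluing these points according to the subring $R/\mathfrak m^5\subset\tilde R/\mathfrak m^5$. It is integral, and the germ at its unique singular point~$o$ is that of $\Spec(R)$ at the origin. Let $p_0:=\infty$.

\begin{prop}\label{space}
For this curve, the kernel of $i_*^{28}\colon\CH_4(C^{[4]})\to\CH_4(C^{[32]})$ has uncountable rank.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $X'\subset X$ be the complement of all lines through two of the points~$v_j$. We may assume that $x=0$ is one of these lines. For $v\in X$, let $Z_v$ be the subscheme of length~$2$ at~$o$ with direction~$v$. Let $O\subset C^{[4]}$ be the set of curvilinear subschemes that are supported at~$o$ and have their direction in~$X'$. Such a subscheme is given by
$$
x^4=0\, ,\quad y=a_1x+a_2x^2+a_3x^3\, ,\quad z=b_1x+b_2x^2+b_3x^3\, ,
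$$
and the equations $f=q=0$ only impose that $f(1,a_1,b_1)=0$. So $O\cong X'\times\A^4$.

We claim that $O$ is open in~$C^{[4]}$. It is open in the punctual Hilbert scheme at~$o$. Suppose that a point $Z\in O$ with direction~$v$ is a limit of subschemes that are not supported at~$o$. Each of these contains a subscheme of length~$2$ that is not supported at~$o$, and this lies in a plane spanned by two of the $12$ lines. The limit of such subschemes can only be~$Z_v$, as $Z$ is curvilinear. This contradicts $v\in X'$, and the claim follows.

For $v\in X'$, let $A_v\subset C^{[4]}$ be the closure of $\{v\}\times\A^4$. By restriction to~$O$, the group generated by the classes $[A_v]$ maps onto $\CH_4(O)=\CH_0(X')$. As $X$ has genus~$1$, this group has uncountable rank. It now suffices to show that the classes $i_*^{28}[A_v]$ lie in a finitely generated subgroup of $\CH_4(C^{[32]})$.
\medskip

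\noindent
\emph{Step 2.} Let $Q\subset C^{[32]}$ be the closed set of subschemes that are supported at~$o$ and whose ideal is contained in~$\mathfrak m^5$. It parametrizes the quotients of length~$2$ of the $R$-module~$\tilde R$ that are supported at the origin. Those killed by~$\mathfrak m$ form a Grassmannian. Any other quotient is cyclic, so it is generated by the image of one summand $\CC[s_j]$. It is then isomorphic to $\OO_{Z_{v_j}}$, and the other $11$ summands map to its socle. For each~$j$, these quotients form an affine space~$\A^{11}$. Hence $\CH_*(Q)$ is finitely generated.
\medskip

\noindent
\emph{Step 3.} Fix $v\in X'$. The space $R_{<5}$ of elements of degree $<5$ has dimension~$30$ and maps onto~$\OO_{Z_v}$. As $R$ is reduced, there is a set $D\subset\Spec(R)\setminus\{0\}$ of $28$ points such that $R_{<5}\to\OO_{Z_v}\oplus\OO_D$ is bijective. The ideal of $Z_v\cup D$ then contains every form of degree~$5$, up to terms of lower degree. Scaling by $s\in\CC^\times$ fixes~$Z_v$, and comparing lengths we see that the limit of $Z_v\cup sD$ for $s\to0$ is the subscheme defined by~$\mathfrak m^5$.

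On the normalization of~$C$, the points of $sD$ have the form $o_j+cs$ with $c\neq0$. They define a divisor~$D_s$ on~$C^\circ$ for all but finitely many $s\in\P^1$, and $D_\infty=28\,p_0$. The closure of the family $A_v+D_s\subset C^{[32]}$ is a rational equivalence between $i_*^{28}[A_v]$ and a cycle over $s=0$. Every member of~$A_v$ contains~$Z_v$, so the latter cycle is supported on~$Q$. Hence $i_*^{28}[A_v]$ lies in the image of $\CH_4(Q)$.
\end{proof}

\end{document}
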